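\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\df}{\mathrm{diff}}
\newcommand{\td}{\tilde d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow{\mathcal D}}

\title{A short proof of the limiting distributions of graph-based\\
test statistics on sparse and dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Chen established a $\chi^2_2$ limit for the generalized edge-count
statistic under the permutation null distribution, assuming five conditions on
the similarity graph. We give a short, self-contained proof that needs only two
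of them. After the adjacency matrix is centered, one second-moment identity
replaces the permuted labels by independent ones, and one Taylor expansion of
the characteristic function gives normality. The graph is controlled through a
single eigenvalue bound. The same argument covers the weighted, max-type and
original edge-count statistics.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent samples from $F_X$ and
$F_Y$, and suppose that $H_0:F_X=F_Y$ is to be tested. A graph-based test joins
similar observations by edges and counts the edges that stay within each sample.
Since only a notion of similarity is required, such tests apply to
high-dimensional and non-Euclidean data. Their $p$-values are usually computed
from a limit theorem. We recall the statistics, describe how their limits have
been derived, and then outline a shorter derivation.

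\subsection{A review of the edge-count statistics}

Put $N=m+n$. Let $G$ be the edge set of a simple undirected graph on the pooled
observations $1,\dots,N$. The graph is held fixed, and under the
\emph{permutation null distribution} sample $X$ is a uniformly random subset of
$m$ nodes. Let $R_1$ and $R_2$ count the edges inside sample $X$ and inside
sample $Y$, and set
\[
R_w=\frac{n-1}{N-2}R_1+\frac{m-1}{N-2}R_2,\qquad R_\df=R_1-R_2 .
\]
Write $Z_o$, $Z_w$ and $Z_\df$ for $R_1+R_2$, $R_w$ and $R_\df$, each
standardized by its permutation mean and variance. Four statistics are in use:
\begin{enumerate}
\item the original statistic $Z_o$ \citep{FR79};
\item the generalized statistic $S=(R-\E R)^T\Sigma_R^{-1}(R-\E R)$, where
$R=(R_1,R_2)^T$ and $\Sigma_R$ is its covariance matrix \citep{CF17};
\item the weighted statistic $Z_w$ \citep{CCS18};
\item the max-type statistic, a continuous function of $(Z_w,Z_\df)$
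\citep{CC19}.
\end{enumerate}

Let $A$ be the adjacency matrix, $\one$ the all-ones vector, and $d=A\one$ the
vector of degrees. Put $\td_i=d_i-2|G|/N$ and $V_G=\sum_i\td_i^2$, and let
$N_{sq}$ be the number of four-cycles. We write $\|\cdot\|$ for the Euclidean
norm and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The
\emph{usual limit regime} is $N\to\infty$ with $m/N\to r\in(0,1)$. The relation
$a_N=o(b_N)$ means $a_N/b_N\to0$, so it presupposes $b_N\ne0$ for large $N$. The
relation $a_N\precsim b_N$ means $a_N\le Cb_N$ for large $N$, with $C$ depending
only on $r$.

\subsection{Limitations of existing proofs}

The $\chi_2^2$ limit of $S$ was obtained for sparse graphs by \citet{CF17} and
\citet{CC19}. Theorem~1 of \citet{ZC24} extends it to much denser graphs, under
the following conditions.
\begin{itemize}
\item[\textbf{C.1}] $\sum_i d_i^2=o(|G|^{1.5})$ and $N_{sq}=o(|G|^2)$.
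\item[\textbf{C.2}] $\sum_i|\td_i|^3=o(V_G^{1.5})$,
$\ \sum_i\td_i^3=o(V_G\sqrt{|G|})$, and
$\ \sum_i\sum_{j\ne k}A_{ij}A_{ik}\td_j\td_k=o(|G|V_G)$.
\end{itemize}
Their proof starts from independent labels and adds the size of sample $X$ as a
third statistic. It applies a Stein bound for local dependence to a field
indexed by all nodes and edges. This calls for eight moment and covariance
estimates, proved in a supplement, and then for ten limit relations. Finally, it
returns to the permutation distribution by conditioning on the sample size being
$m$.

Apart from its length, this route has a delicate last step. The conditioning
event has probability tending to zero, so joint convergence does not by itself
give conditional convergence. For instance, redefining a statistic to be $0$ on
that event preserves the joint limit and destroys the conditional one. Some
further argument is therefore needed there.

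More recently, \citet{A26} characterized the asymptotic normality of $R_1+R_2$
under independent labels and applied this to Poissonized tests. That setting
involves neither fixed sample sizes nor the bivariate limit needed for $S$.

\subsection{Our contribution}

We prove the theorem of Zhu and Chen, in a stronger form, in three steps.
\begin{enumerate}
\item Center $A$ so that its rows sum to zero. Then $R_w$ is a quadratic form
and $R_\df$ is a linear form in the labels, and a degree condition bounds the
operator norm of the quadratic form.
\item Couple the permuted labels with independent ones. Because the row sums
vanish, the mean squared error is $\precsim N^{-1/2}$ for every graph.
\item For independent labels, show that the characteristic function nearly
solves $\varphi'=-t\varphi$.
\end{enumerate}
No conditioning, dependency neighborhoods, subgraph counts or formulas for
permutation moments are used. The only outside results are the
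Perron--Frobenius theorem, L\'evy's continuity theorem and Slutsky's lemma.

Each step has a history. The centering is the usual one for double-indexed
permutation statistics \citep{BE86}, also known as $U$-centering \citep{SR14}.
The eigenvalue bound is a weak form of an inequality of \citet{N06}. The
coupling is the one \citet{H60} used for linear statistics. The closest
precedent for step~2 is \citet{FM19}, who show by a martingale argument that
low-degree harmonic polynomials (our centered forms are examples) have nearly
the same law under the two kinds of labels. They also compute second moments of
such polynomials under exchangeable laws. In degree two, we find that such a
computation, applied to the coupling error itself, is all that is needed.
Normality of quadratic forms under an eigenvalue condition is classical
\citep{R73,dJ87}; see \citet[Lemma~S14]{T26} for a recent version with linear
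terms. Step~3 proves it by the characteristic-function form of Stein's method
\citep{T80}. Our contribution is the reduction of the theorem to these three
steps, with a short direct proof of each.

Section~\ref{sec:results} states the results, Section~\ref{sec:disc} compares
the conditions, and Section~\ref{sec:proof} proves the main theorem.

\section{Asymptotic distribution under two conditions}\label{sec:results}

For $N\ge4$, define a vector $u$ and the centered adjacency matrix $H$ by
\begin{equation}\label{eq:H}
u_i=\frac{1}{N-2}\Big(d_i-\frac{|G|}{N-1}\Big),\qquad
H_{ij}=A_{ij}-u_i-u_j\ \ (i\ne j),\qquad H_{ii}=0 .
\end{equation}
We use the following conditions. The first implies the second, by
Lemma~\ref{lem:graph} below.
\begin{itemize}
\item[\textbf{D.1}] $\sum_i d_i^2=o(|G|^{1.5})$.
\item[\textbf{D.1$'$}] $\|H\|=o(\|H\|_F)$.
\item[\textbf{D.2}] $\max_i\td_i^2=o(V_G)$.
\end{itemize}
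All limits in this section are in the usual limit regime and under the
permutation null distribution.

\subsection{Generalized and max-type edge-count tests}

\begin{theorem}\label{thm:main}
Assume D.2 and either D.1 or D.1$'$. Then $(Z_w,Z_\df)\tod N(0,I_2)$ and
$S\tod\chi_2^2$.
\end{theorem}

The joint limit also determines the limit of the max-type statistic. Since C.1
contains D.1, and C.2 gives
$\max_i|\td_i|^3\le\sum_i|\td_i|^3=o(V_G^{1.5})$, we recover the theorem of Zhu
and Chen in full.

\begin{corollary}[\citealp{ZC24}, Theorem 1]\label{cor:ZC}
If C.1 and C.2 hold, then $S\tod\chi_2^2$.
\end{corollary}

\subsection{Weighted and original edge-count tests}

The next theorem contains the three univariate limit theorems of \citet{ZC24}.
Its proof is in the Appendix.

\begin{theorem}\label{thm:other}
Let $T=|G|+V_G$.
\begin{itemize}
\item[(a)] If D.1 or D.1$'$ holds, then $Z_w\tod N(0,1)$.
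\item[(b)] If D.2 holds, then $Z_\df\tod N(0,1)$.
\item[(c)] If $r\ne1/2$, $\sum_id_i^2=o(T^{1.5})$ and $\max_i\td_i^2=o(T)$, then
$Z_o\tod N(0,1)$.
\end{itemize}
\end{theorem}

\section{Discussion of the conditions}\label{sec:disc}

Nothing in this section is needed for the proofs.

\subsection{A comparison with C.1 and C.2}

Three of the five requirements in C.1 and C.2 are absent from
Theorem~\ref{thm:main}. Two of them turn out to follow from D.1, which gives
$\|A\|^2=o(|G|)$ by Lemma~\ref{lem:graph}. Indeed,
$8N_{sq}\le\operatorname{tr}A^4\le2|G|\,\|A\|^2$, and, because
$d_j\le\|A\|^2$,
\[
\Big|\sum_i\sum_{j\ne k}A_{ij}A_{ik}\td_j\td_k\Big|
=\Big|\,\|A\td\|^2-\sum_jd_j\td_j^2\,\Big|\le\|A\|^2V_G .
\]

The remaining requirement, $\sum_i\td_i^3=o(V_G\sqrt{|G|})$, excludes graphs
that Theorem~\ref{thm:main} allows. Take $\lfloor N^{0.1}\rfloor$ disjoint stars
with $\lfloor N^{0.6}\rfloor$ leaves each, and a cycle through the other nodes.
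Then $|G|\sim N$, $\sum_id_i^2\sim V_G\sim N^{1.3}$ and
$\max_i\td_i^2\sim N^{1.2}$, so D.1 and D.2 hold. However,
$\sum_i\td_i^3\sim N^{1.9}$, whereas $V_G\sqrt{|G|}\sim N^{1.8}$.

\subsection{How dense can the graph be?}

Condition D.1, and hence C.1, forces $|G|=o(N^2)$, since
$\sum_id_i^2\ge4|G|^2/N$. Condition D.1$'$ does not. Passing to the complement
of $G$ only changes the signs of $H$ and $\td$. So Theorem~\ref{thm:main} also
covers the complements of the graphs in Corollary~\ref{cor:ZC}, whose edge
density tends to one.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $p=m/N$ and $q=1-p$. Let $x\in\{0,1\}^N$ be the indicator vector of sample
$X$, and let $z$ have independent Bernoulli$(p)$ coordinates. Standardize them
as
\[
\eta=\frac{x-p\one}{\sqrt{pq}},\qquad \eps=\frac{z-p\one}{\sqrt{pq}} .
\]
The $\eps_i$ are independent with mean $0$ and variance $1$, and
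$|\eta_i|,|\eps_i|\precsim1$.

\subsection{Centering the graph}

From \eqref{eq:H} we get $\sum_ju_j=|G|/(N-1)$, so the $i$th row of $H$ sums to
$d_i-(N-2)u_i-\sum_ju_j=0$. Thus $H\one=0$, and the form $\xi^TH\xi$ is
unchanged when a multiple of $\one$ is added to $\xi$. Substitute
$A_{ij}=H_{ij}+u_i+u_j$ into $R_1=\sum_{i<j}A_{ij}x_ix_j$ and into the same
formula for $R_2$ with $\one-x$. Since $\one^Tx=m$, this gives
\[
R_1=\tfrac12x^THx+(m-1)u^Tx,\qquad R_2=\tfrac12x^THx+(n-1)u^T(\one-x).
\]
As $(N-2)u-\td$ is a multiple of $\one$, there are nonrandom $c_1,c_2$ such that
\begin{equation}\label{eq:R}
R_w=\tfrac12\,pq\;\eta^TH\eta+c_1,\qquad R_\df=\sqrt{pq}\;\td^{\,T}\eta+c_2 .
\end{equation}

\begin{lemma}\label{lem:graph}
We have $\|A\|^3\le\sum_id_i^2$ and $\|A-H\|_F\le4\|A\|$. Consequently D.1
implies D.1$'$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\lambda=\|A\|$ is an eigenvalue of $A$ with a
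nonnegative unit eigenvector $w$. Then $\lambda=w^TAw\le(\one^Tw)^2$, and so
\[
\lambda^3\le(\lambda\one^Tw)^2=(d^Tw)^2\le\|d\|^2 .
\]
Next, $(N-2)^2\|u\|^2=\|d\|^2-\frac{4|G|^2}{N-1}+\frac{N|G|^2}{(N-1)^2}
\le\|d\|^2\le N\lambda^2$. Hence
$\|A-H\|_F\le2\sqrt N\,\|u\|\le4\lambda$ for $N\ge4$. Under D.1 we have
$\lambda=o(\sqrt{|G|})$, while $\|H\|\le5\lambda$ and
$\|H\|_F\ge\sqrt{2|G|}-4\lambda$. This gives D.1$'$.
\end{proof}

\subsection{Passing to independent labels}

Call a symmetric matrix $B$ with zero diagonal and a vector $b$ a
\emph{normalized pair} if
\[
B\one=0,\qquad b^T\one=0,\qquad \tfrac12\|B\|_F^2+\|b\|^2=1 .
\]
For such a pair put $W(\xi)=\sum_{i<j}B_{ij}\xi_i\xi_j+\sum_ib_i\xi_i$. The
variables $\eps_i$ and $\eps_i\eps_j$ $(i<j)$ are centered and orthonormal, so
$W(\eps)$ has mean $0$ and variance $1$.

Couple $x$ and $z$ as follows. Take independent uniform variables
$U_1,\dots,U_N$ on $[0,1]$. Let $x_i=1$ when $U_i$ is among the $m$ smallest,
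and let $z_i=1$ when $U_i\le p$.

\begin{lemma}\label{lem:couple}
For every normalized pair, $\E\{W(\eta)-W(\eps)\}^2\precsim N^{-1/2}$.
\end{lemma}

\begin{proof}
The pairs $(x_i,z_i)$ are exchangeable. The supports of $x$ and $z$ are nested,
so the two vectors differ in exactly $|\one^Tz-m|$ places. Therefore
\[
\mathsf P(x_1\ne z_1)=N^{-1}\E|\one^Tz-m|\le\sqrt{pq/N}.
\]
Put $\delta_i=\eta_i-\eps_i$ and $\delta_{ij}=\eta_i\eta_j-\eps_i\eps_j$. These
are bounded, and they vanish when $x$ and $z$ agree at the indices involved. So
$\E\delta_1^2\precsim N^{-1/2}$ and $\E\delta_{12}^2\precsim N^{-1/2}$.

Let $\beta=\sum_{i<j}B_{ij}^2$. Sum $B_eB_f$ over ordered pairs $(e,f)$ of
two-element sets of nodes. The pairs with $e=f$ contribute $\beta$. Those
sharing exactly one node contribute
$\sum_i\{(\sum_jB_{ij})^2-\sum_jB_{ij}^2\}=-2\beta$. The total is
$(\sum_eB_e)^2=0$, so the disjoint pairs contribute $\beta$. Similarly,
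$\sum_{i\ne j}b_ib_j=-\|b\|^2$. By exchangeability and the Cauchy--Schwarz
inequality,
\begin{align*}
\E\Big(\sum_{i<j}B_{ij}\delta_{ij}\Big)^2
&=\beta\,\big(\E\delta_{12}^2-2\E\delta_{12}\delta_{13}
+\E\delta_{12}\delta_{34}\big)\le4\beta\,\E\delta_{12}^2,\\
\E\Big(\sum_ib_i\delta_i\Big)^2
&=\|b\|^2\big(\E\delta_1^2-\E\delta_1\delta_2\big)\le2\|b\|^2\,\E\delta_1^2 .
\end{align*}
Since $\beta+\|b\|^2=1$, the lemma follows.
\end{proof}

\subsection{Normality for independent labels}

\begin{lemma}\label{lem:clt}
For a normalized pair, let $\rho=\|B\|+\max_k|b_k|$. Then for all real $t$,
\[
\big|\E e^{\ii tW(\eps)}-e^{-t^2/2}\big|\precsim(t^2+|t|^3)\,\rho .
\]
\end{lemma}

\begin{proof}
Write $W=W(\eps)$ and $\varphi(t)=\E e^{\ii tW}$, and put
\[
y=B\eps+b,\qquad v=\tfrac12B\eps+b,\qquad W_k=W-\eps_ky_k .
\]
Then $W=\sum_k\eps_kv_k$. Because $B_{kk}=0$, none of $y_k,v_k,W_k$ involves
$\eps_k$. Expand $e^{\ii tW}=e^{\ii tW_k}e^{\ii t\eps_ky_k}$ to first order in
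$t\eps_ky_k$, average over $\eps_k$, and then replace $W_k$ by $W$:
\[
\E\big(\eps_kv_ke^{\ii tW}\big)
=\ii t\,\E\big(v_ky_ke^{\ii tW_k}\big)+\theta_k
=\ii t\,\E\big(v_ky_ke^{\ii tW}\big)+\theta_k',
\qquad |\theta_k|,|\theta_k'|\precsim t^2\,\E\big(|v_k|y_k^2\big).
\]
Summing over $k$ and using $\varphi'(t)=\ii\,\E(We^{\ii tW})$, we obtain
\begin{equation}\label{eq:ode}
|\varphi'(t)+t\varphi(t)|\precsim
|t|\,\E|v^Ty-1|+t^2\sum_k\E\big(|v_k|y_k^2\big).
\end{equation}

One variance formula bounds both terms. The variables $\eps_k^2-1$ and
$\eps_j\eps_k$ $(j<k)$ are orthogonal, so for any symmetric matrix $M$,
\begin{equation}\label{eq:var}
\Var(\eps^TM\eps)=\Var(\eps_1^2)\sum_kM_{kk}^2+4\sum_{j<k}M_{jk}^2
\precsim\|M\|_F^2 .
\end{equation}
First, $v^Ty=\frac12\eps^TB^2\eps+\frac32b^TB\eps+\|b\|^2$ has mean
$\frac12\|B\|_F^2+\|b\|^2=1$. By \eqref{eq:var},
\[
\E|v^Ty-1|\precsim\|B^2\|_F+\|Bb\|\le\|B\|\,(\|B\|_F+\|b\|)\precsim\rho .
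\]
Second, \eqref{eq:var} with $M=aa^T$ gives $\E(a^T\eps)^4\precsim\|a\|^4$ for
any vector $a$. So with $\sigma_k^2=b_k^2+\sum_jB_{kj}^2$ we have
$\E y_k^4\precsim\sigma_k^4$ and $\E v_k^2\le\sigma_k^2$. Since
$\sigma_k\le\rho$ and $\sum_k\sigma_k^2\le2$, the Cauchy--Schwarz inequality
gives
\[
\sum_k\E\big(|v_k|y_k^2\big)\precsim\sum_k\sigma_k^3\le2\rho .
\]
Thus the right side of \eqref{eq:ode} is $\precsim(|t|+t^2)\rho$. The lemma now
follows from
\[
\varphi(t)-e^{-t^2/2}=\int_0^te^{(s^2-t^2)/2}\{\varphi'(s)+s\varphi(s)\}\,ds .
\qedhere
\]
\end{proof}

\subsection{Completing the proof}

By Lemma~\ref{lem:graph} we may assume D.1$'$ and D.2. Define
\[
\Psi(\xi)=\bigg(\frac{\xi^TH\xi}{\sqrt2\,\|H\|_F},\
\frac{\td^{\,T}\xi}{\sqrt{V_G}}\bigg)^T .
\]
For a fixed unit vector $a=(a_1,a_2)^T$, the function $a^T\Psi$ is the function
$W$ of the normalized pair
\[
B=\sqrt2\,a_1H/\|H\|_F,\qquad b=a_2\td/\sqrt{V_G},
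\]
and D.1$'$ and D.2 give $\rho\to0$. Hence $\Psi(\eps)$ has mean $0$ and
covariance matrix $I_2$, and $\Psi(\eps)\tod N(0,I_2)$ by Lemma~\ref{lem:clt}
and the continuity theorem. By Lemma~\ref{lem:couple},
$\Psi(\eta)-\Psi(\eps)\to0$ in $L^2$. So $\Psi(\eta)\tod N(0,I_2)$, and its mean
$\mu$ and covariance matrix $\Sigma$ satisfy $\mu\to0$ and $\Sigma\to I_2$.

By \eqref{eq:R}, $Z_w$ and $Z_\df$ are the standardized coordinates of
$\Psi(\eta)$, so $(Z_w,Z_\df)\tod N(0,I_2)$. The linear map
$(R_1,R_2)\mapsto(R_w,R_\df)$ has determinant $-1$, so $R$ is an invertible
affine function of $\Psi(\eta)$. Such a function leaves the quadratic form
defining $S$ unchanged. By Slutsky's lemma,
\[
S=\{\Psi(\eta)-\mu\}^T\Sigma^{-1}\{\Psi(\eta)-\mu\}\tod\chi_2^2 .
\]
This proves Theorem~\ref{thm:main}.\qed

\section*{Appendix: Proof of Theorem \ref{thm:other}}

By Lemmas~\ref{lem:couple} and~\ref{lem:clt}, the standardized version of
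$W(\eta)$ converges to $N(0,1)$ for any normalized pairs with $\rho\to0$. In
view of \eqref{eq:R} and Lemma~\ref{lem:graph}, parts (a) and (b) are the cases
$b=0$ and $B=0$.

For (c), note that $R_1+R_2=2R_w+\gamma R_\df$, where
$\gamma=(m-n)/(N-2)\to2r-1\ne0$. By \eqref{eq:R}, $R_1+R_2$ differs by a
constant from $\tau W(\eta)$, where
\[
B=2pqH/\tau,\qquad b=\gamma\sqrt{pq}\,\td/\tau,\qquad
\tau^2=2p^2q^2\|H\|_F^2+\gamma^2pqV_G .
\]
Lemma~\ref{lem:graph} gives $\|A\|^2=o(T)$. It also gives $\|H\|\le5\|A\|$ and
$|G|=\frac12\|A\|_F^2\le\|H\|_F^2+16\|A\|^2$. Therefore $\|H\|=o(\sqrt T)$ and
$T\precsim\tau^2$. Together with $\max_i|\td_i|=o(\sqrt T)$, this shows that
$\rho\to0$.\qed

\end{document}
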